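\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Sym{\operatorname{S}}
\newcommand\Alt{\operatorname{A}}
\newcommand\GL{\mathrm{GL}}
\newcommand\ed{\operatorname{ed}}
\newcommand\rdim{\operatorname{rdim}}
\newcommand\rk{\operatorname{rk}}
\newcommand\trdeg{\operatorname{trdeg}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Char{\operatorname{char}}
\newcommand\init{\operatorname{in}}

\begin{document}

\title[Centralizers and essential dimension]{Chains of centralizers and the essential dimension of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
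We prove a lower bound on the essential dimension of a finite group in which the contributions of different primes add up. We use it to compute the essential dimension of many direct products, to determine how far the Sylow bound can fail for nilpotent groups, and to prove a weak Jordan theorem in arbitrary characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $G$ a finite group. The {\em essential dimension} $\ed_k(G)$ is the least value of $\trdeg_k(E)$, where $V$ is a linear representation of $G$ over $k$ and $k \subset E \subset k(V)$ is a $G$-stable subfield on which $G$ acts faithfully. It is at most $\rdim_k(G)$, the least dimension of a faithful representation. It does not increase when $G$ is replaced by a subgroup or $k$ by a larger field. We write $\rk A$ for the least number of generators of a finitely generated abelian group $A$.

Suppose for the moment that $k$ is algebraically closed and that $\Char(k)$ does not divide $|G|$. The two basic computations are:

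\begin{itemize}
\item $\ed_k(A) = \rk A$ if $A$ is abelian (Buhler and Reichstein~\cite{bur}), and

\item $\ed_k(Q) = \rdim_k(Q)$ if $Q$ is a $p$-group (Karpenko and Merkurjev~\cite{km08}).
\end{itemize}

\noindent
Restriction to the Sylow subgroups $G_p$ therefore gives a computable bound,
\begin{equation} \label{e.sylow}
\ed_k(G) \geqslant \max_p \, \ed_k(G_p).
\end{equation}
Going beyond what can be seen at a single prime is a long-standing difficulty; see~\cite{icm}, and~\cite{kr, scavia} for recent related work. Reichstein~\cite{jordan} used the Jordan property of rationally connected varieties to show that, in characteristic $0$, $\rdim_k(G)$ is bounded in terms of $\ed_k(G)$. It follows that the two sides of~\eqref{e.sylow} can be arbitrarily far apart. That argument gives no exact values, and it does not apply in positive characteristic, where $k(V)/E$ may be inseparable.

This note is based on an elementary inequality which gives exact values and holds in every characteristic. Let $k$ be arbitrary again. We call $G$ {\em weakly tame} if $\Char(k) = 0$, or if $\Char(k) = p$ and $G$ has no non-trivial normal $p$-subgroup. Following L\"otscher~\cite{loetscher}, let $Z(G,k)$ be the group of central elements $g \in G$ such that $k$ contains a root of unity of the same order as $g$. Set
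\[ \delta_k(G) = \ed_k(G) - \rk Z(G,k). \]

\begin{theorem} \label{thm1}
Let $l/k$ be a field extension and let $H \subset G$ be weakly tame finite groups. Then $\delta_l(H) \geqslant 0$ and
\[ \delta_k(G) \; \geqslant \; \delta_l(H) + \rk \frac{Z(H,l)}{Z(H,l) \cap Z(G,k)} \, . \]
\end{theorem}

The closest earlier result is the inequality $\delta_k(G) \geqslant \delta_k(H)$, proved in~\cite{loetscher} under a complete reducibility hypothesis; compare also the central extension theorem of~\cite{bur}. Our proof refines the multihomogenization method of Kraft, L\"otscher and Schwarz~\cite{kls, loetscher}. The new feature is the last term. Along a chain of subgroups these terms add up, even when they are the ranks of groups of coprime orders.

The first application is an exact formula for direct products.

\begin{theorem} \label{thm2}
Let $k$ be algebraically closed, and let $G = G_0 \times G_1 \times \dots \times G_r$ be a finite group whose order is not divisible by $\Char(k)$. Assume that for each $i \geqslant 1$ the group $G_i$ has an abelian subgroup of rank $\ed_k(G_i)$. The factor $G_0$ is arbitrary. Then
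\begin{equation} \label{e.product}
\ed_k(G) = \rk Z(G) + \sum_{i = 0}^r \bigl( \ed_k(G_i) - \rk Z(G_i) \bigr).
\end{equation}
\end{theorem}

The hypothesis holds for every wreath product $(\ZZ/m\ZZ) \wr K$ with $m \geqslant 2$ and $K \subset \Sym_n$, since such a group contains $(\ZZ/m\ZZ)^n$ and embeds in $\GL_n(k)$. In particular, it holds for the Sylow subgroups of symmetric groups.

When $G$ is nilpotent and the $G_i$ are its Sylow subgroups, \eqref{e.product} is the value predicted by a conjecture of Colliot-Th\'el\`ene, Karpenko and Merkurjev~\cite{ckm} on the canonical dimension of Severi--Brauer varieties; see~\cite{loetscher}. Theorem~\ref{thm2} confirms this prediction for a class of groups involving arbitrarily many primes. The class is large enough to determine the worst failure of~\eqref{e.sylow} among all nilpotent groups.

\begin{theorem} \label{thm3}
Let $k$ be algebraically closed of characteristic $0$. The largest value of $\ed_k(G)$, as $G$ ranges over the finite nilpotent groups with $\max_p \ed_k(G_p) \leqslant m$, is
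\[ f(m) = m + \sum_{p \leqslant m} (p-1) \, v_p(m!) , \]
where $v_p$ is the $p$-adic valuation. Moreover, $f(m) \sim \dfrac{\pi^2}{12} \cdot \dfrac{m^2}{\log m}$ as $m \to \infty$.
\end{theorem}

Finally, we obtain weak forms of the two main theorems of~\cite{jordan} which hold in every characteristic. Let $P(N)$ denote the largest prime factor of an integer $N \geqslant 2$, and let $\zeta_N$ be a primitive $N$th root of unity.

\begin{theorem} \label{thm4}
Let $k$ be any field.

(a) There is an absolute constant $c$ with the following property. If $G \neq 1$ has order not divisible by $\Char(k)$ and $\ed_k(G) \leqslant n$, then $G$ has an abelian subgroup of index at most $P(|G|)^{cn^2}$. If, in addition, $k$ contains $\zeta_e$, where $e$ is the exponent of $G$, then $\rdim_k(G) \leqslant n P(|G|)^{cn^2}$.

(b) If $N \geqslant 2$ is not divisible by $\Char(k)$ and $H$ is a subgroup of $(\ZZ/N\ZZ)^*$, then
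\[ \ed_k\bigl( (\ZZ/N\ZZ) \rtimes H \bigr) \; \geqslant \; \frac{\log \, \max \{ |H|, \, [k(\zeta_N):k] \}}{\log P(N)} \, . \]
\end{theorem}

Part (a) uses the classification of finite simple groups when $G$ is not solvable. No other result in this note depends on it.

These theorems leave the best known problems of the subject open. They do not determine $\ed_{\CC}(\Sym_n)$, or the growth of $\ed_{\QQ}(\ZZ/p\ZZ)$ for prime $p$. We have also not been able to prove~\eqref{e.product} for all nilpotent groups, or to remove the dependence on $P(|G|)$ from Theorem~\ref{thm4}(a) in positive characteristic; see Remarks~\ref{rem.heisenberg} and~\ref{rem.prime}.

\section{Proof of Theorem~\ref{thm1}}

By a {\em $G$-family} over $k$ we mean a finite list $\mathcal{W} = (W_1, \dots, W_s)$ of non-zero finite-dimensional $G$-submodules of $k[V]$, for some representation $V$, such that $G$ acts faithfully on $W_1 \oplus \dots \oplus W_s$. Let $k(\mathcal{W}) \subset k(V)$ be the field generated over $k$ by the ratios $w/w'$, where $w$ and $w' \neq 0$ lie in the same $W_j$. Set
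\[ \dim \mathcal{W} = \trdeg_k k(\mathcal{W}), \]
and let $\mu_k(G) \geqslant 0$ be the least dimension of a $G$-family over $k$.

Let $S(\mathcal{W})$ be the group of elements of $G$ which act by a scalar on each $W_j$. Since the action on $W_1 \oplus \dots \oplus W_s$ is faithful, $S(\mathcal{W})$ is central in $G$ and embeds in $(k^*)^s$. Hence
\begin{equation} \label{e.scalar}
S(\mathcal{W}) \subset Z(G,k).
\end{equation}

\begin{lemma} \label{lem.upper}
For every $G$-family $\mathcal{W}$ we have $\ed_k(G) \leqslant \dim \mathcal{W} + \rk S(\mathcal{W})$.
\end{lemma}

\begin{proof}
Write $F = k(\mathcal{W})$ and $S = S(\mathcal{W})$. Suppose $g \in G$ acts trivially on $F$. Then for each $j$ the function $u = g(w)/w$ does not depend on the choice of $0 \neq w \in W_j$. As $uW_j \subset W_j$, the function $u$ is algebraic over $k$, and so $u \in k$. Thus the kernel of the action of $G$ on $F$ is $S$.

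Choose $0 \neq w_j \in W_j$. The group $S$ acts on $w_j$ by a character, and by faithfulness these characters generate $\Hom(S, k^*) \simeq S$. We may therefore choose $t = \rk S$ Laurent monomials $u_1, \dots, u_t$ in $w_1, \dots, w_s$ whose characters generate $\Hom(S, k^*)$. For every $g \in G$ we have $g(u_i)/u_i \in F$, so the field $E = F(u_1, \dots, u_t)$ is $G$-stable. An element acting trivially on $E$ lies in $S$ and fixes each $u_i$, so it is the identity. Hence $\ed_k(G) \leqslant \trdeg_k(E) \leqslant \dim \mathcal{W} + t$.
\end{proof}

The next lemma is the main step.

\begin{lemma} \label{lem.key}
If $G$ is weakly tame, then every $G$-family $\mathcal{W}$ over $k$ satisfies
\[ \dim \mathcal{W} \geqslant \mu_k(G) + \rk \bigl( Z(G,k)/S(\mathcal{W}) \bigr). \]
\end{lemma}

\begin{proof}
The group $Z = Z(G,k)$ is diagonalizable over $k$. Write $V = V_1 \oplus \dots \oplus V_m$ as the sum of its eigenspaces. These are $G$-stable, because $Z$ is central. We obtain a $G$-stable grading of $k[V]$ by $\ZZ^m$, and a homomorphism
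\[ \chi \colon \ZZ^m \to \Hom(Z, k^*) \]
such that $Z$ acts on the component of degree $a$ by the character $\chi(a)$.

Order $\ZZ^m$ lexicographically. For $0 \neq w \in k[V]$, let $\init(w)$ be the non-zero homogeneous component of $w$ of largest degree, and let $\deg(w) \in \ZZ^m$ be that degree. Then $\init(ww') = \init(w)\init(w')$, and $-\deg$ extends to a valuation $v$ of $k(V)$ which is trivial on $k$. The residue field of $v$ is the field of ratios of homogeneous polynomials of equal degree. If $\deg(w) = \deg(w')$, then the residue of $w/w'$ is $\init(w)/\init(w')$.

Filter each $W_j$ by degree. The successive quotients are the $G$-submodules
\[ U_{j,a} = \{ \init(w) \, : \, 0 \neq w \in W_j, \ \deg(w) = a \} \cup \{ 0 \} \subset k[V]. \]
The elements of $G$ acting trivially on every $U_{j,a}$ form a normal subgroup which acts faithfully and unipotently on $W_1 \oplus \dots \oplus W_s$. This subgroup is trivial, since $G$ is weakly tame. Thus the non-zero $U_{j,a}$ form a $G$-family $\mathcal{U}$.

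Let $\Lambda \subset \ZZ^m$ be generated by the differences $a - b$ such that $U_{j,a} \neq 0$ and $U_{j,b} \neq 0$ for some $j$. Restrict $v$ to $k(\mathcal{W})$. The value group of the restriction contains $\Lambda$, and its residue field contains $k(\mathcal{U})$. Abhyankar's inequality says that the rational rank of the value group plus the transcendence degree of the residue field is at most the transcendence degree of the field. Therefore
\[ \dim \mathcal{W} \geqslant \dim \mathcal{U} + \rk \Lambda \geqslant \mu_k(G) + \rk \Lambda . \]

An element $z \in Z$ is killed by every character in $\chi(\Lambda)$ if and only if it has a single eigenvalue on each $W_j$. Since $z$ is diagonalizable, this means that $z \in S(\mathcal{W})$. Hence $\chi(\Lambda)$ is the character group of $Z/S(\mathcal{W})$, and $\rk \Lambda \geqslant \rk (Z/S(\mathcal{W}))$.
\end{proof}

The following consequence is essentially contained in~\cite{kls, loetscher}.

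\begin{lemma} \label{lem.mu}
If $G$ is weakly tame, then $\mu_k(G) = \delta_k(G)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem.upper} and~\eqref{e.scalar} give $\delta_k(G) \leqslant \mu_k(G)$. Conversely, let $E \subset k(V)$ be a $G$-stable subfield with a faithful action and with $\trdeg_k(E) = \ed_k(G)$. Let $W \subset E$ be a finite-dimensional $G$-submodule which contains $1$ and generates $E$. Multiplying together the conjugates of a common denominator, we find $0 \neq w_0 \in k[V]^G$ with $w_0 W \subset k[V]$.

The $G$-family $\mathcal{W} = (w_0W)$ has $k(\mathcal{W}) = E$. Also $S(\mathcal{W}) = 1$, because $w_0W$ contains the invariant $w_0$. Lemma~\ref{lem.key} now gives $\ed_k(G) \geqslant \mu_k(G) + \rk Z(G,k)$.
\end{proof}

We can now prove Theorem~\ref{thm1}. By Lemma~\ref{lem.mu}, $\delta_l(H) \geqslant 0$, and there is a $G$-family $\mathcal{W} = (W_j)$ over $k$ of dimension $\delta_k(G)$. The list $\mathcal{W}' = (W_j \otimes_k l)$ is an $H$-family over $l$. The field $l(\mathcal{W}')$ is generated over $l$ by $k(\mathcal{W})$, so $\dim \mathcal{W}' \leqslant \delta_k(G)$.

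An element of $H$ which is scalar on $W_j \otimes_k l$ is scalar on $W_j$. By~\eqref{e.scalar} it follows that $S(\mathcal{W}') \subset Z(H,l) \cap Z(G,k)$. Applying Lemmas~\ref{lem.key} and~\ref{lem.mu} to $H$, we obtain
\[ \delta_k(G) \geqslant \delta_l(H) + \rk \frac{Z(H,l)}{S(\mathcal{W}')} \geqslant \delta_l(H) + \rk \frac{Z(H,l)}{Z(H,l) \cap Z(G,k)} \, , \]
as required.
\qed

\begin{remark} \label{rem.subadd}
A $G$-family in $k[V]$ and a $K$-family in $k[V']$ can be concatenated to form a $(G \times K)$-family in $k[V \oplus V']$. For weakly tame $G$ and $K$ this recovers the known inequality
\[ \delta_k(G \times K) \leqslant \delta_k(G) + \delta_k(K); \]
see~\cite{kls, loetscher}.
\end{remark}

\begin{example}
Let $A$ be a finite abelian group, with $2$-torsion subgroup $A[2]$. Then
\[ \ed_{\RR}(A) = \rk A[2] + \rk 2A . \]
Indeed, $Z(A, \RR) = A[2]$, and Theorem~\ref{thm1} with $H = A$ and $l = \CC$ gives $\delta_{\RR}(A) \geqslant \rk 2A$. For the opposite inequality, apply Remark~\ref{rem.subadd} to the invariant factor decomposition of $A$. The factors of order $2$ have $\delta_{\RR} = 0$. There are $\rk 2A$ other factors. Each has a faithful $2$-dimensional real representation, and so has $\delta_{\RR} \leqslant 1$ by Lemma~\ref{lem.mu}.
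\end{example}

\section{Proof of Theorems~\ref{thm2} and~\ref{thm3}}

In this section $k$ is algebraically closed and all groups have order not divisible by $\Char(k)$. Thus $Z(G,k) = Z(G)$, and we omit $k$ from the notation.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Formula~\eqref{e.product} says that $\delta(G) = \sum_i \delta(G_i)$. By induction on $r$ and Remark~\ref{rem.subadd}, it is enough to show that
\[ \delta(G_i \times K) \geqslant \delta(G_i) + \delta(K) \]
for $i \geqslant 1$ and every $K$.

Let $A \subset G_i$ be an abelian subgroup with $\rk A \geqslant \ed(G_i)$. Enlarging $A$, we may assume that it contains $Z(G_i)$. Then
\[ \rk \bigl( A/Z(G_i) \bigr) \geqslant \rk A - \rk Z(G_i) \geqslant \delta(G_i). \]
The centers of $A \times K$ and $G_i \times K$ are $A \times Z(K)$ and $Z(G_i) \times Z(K)$. Applying Theorem~\ref{thm1} to the inclusions $K \subset A \times K \subset G_i \times K$, we find that
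\[ \delta(G_i \times K) \geqslant \delta(A \times K) + \rk \bigl( A/Z(G_i) \bigr) \geqslant \delta(K) + \delta(G_i). \qedhere \]
\end{proof}

The factors have to be treated one at a time. If their orders are coprime, then passing to the product of the abelian subgroups in a single step gains only the largest of the ranks, not their sum.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $s_p(d)$ be the sum of the base $p$ digits of $d$. This is the least number of powers of $p$ whose sum is $d$. Legendre's formula states that $d - s_p(d) = (p-1) v_p(d!)$.

We begin with the upper bound. Let $Q \neq 1$ be a $p$-group with $d = \ed(Q) \leqslant m$, and let $z = \rk Z(Q)$. By~\cite{km08}, $d = \rdim(Q)$. A representation of $Q$ is faithful if and only if it is faithful on the $p$-torsion subgroup of $Z(Q)$, which is isomorphic to $(\ZZ/p\ZZ)^z$. This subgroup acts on each irreducible representation by a character. A faithful representation of least dimension thus has at most $z$ irreducible summands. Their dimensions are powers of $p$, so $s_p(d) \leqslant z$ and
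\[ \delta(Q) = d - z \leqslant (p-1)v_p(d!) \leqslant (p-1) v_p(m!). \]
Now let $G = \prod_p G_p$ be nilpotent, with $\ed(G_p) \leqslant m$ for every $p$. Then $\rk Z(G) = \max_p \rk Z(G_p) \leqslant m$. Remark~\ref{rem.subadd} gives
\[ \ed(G) \leqslant \rk Z(G) + \sum_p \delta(G_p) \leqslant f(m). \]

To see that the bound is attained, let $T_p$ be a Sylow $p$-subgroup of $\Sym_m$, and put $Q_p = (\ZZ/p\ZZ)^m \rtimes T_p$. This group embeds in $\GL_m(k)$ and has an abelian subgroup of rank $m$, so $\ed(Q_p) = m$. Its center consists of the $T_p$-invariant vectors in $(\ZZ/p\ZZ)^m$. As $T_p$ has $s_p(m)$ orbits on $\{1, \dots, m\}$, we get $\rk Z(Q_p) = s_p(m)$.

Choose a prime $q > m$ and set
\[ G = (\ZZ/q\ZZ)^m \times \prod_{p \leqslant m} Q_p . \]
Then $\rk Z(G) = m$, and Theorem~\ref{thm2} gives
\[ \ed(G) = m + \sum_{p \leqslant m} \bigl( m - s_p(m) \bigr) = f(m). \]

Finally, Alladi and Erd\H{o}s~\cite{ae} proved that
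\[ \sum_{j \leqslant m} \sum_p p \, v_p(j) \sim \frac{\pi^2}{12} \cdot \frac{m^2}{\log m} \, . \]
The left side differs from $f(m)$ by $O(m \log m)$, which proves the last assertion.
\end{proof}

\begin{example}
Let $G$ be the direct product of Sylow subgroups of $\Sym_n$, one for each prime $p \leqslant n$, and assume that $\Char(k) = 0$. The factor at $p$ is the group $Q_p$ of the preceding proof, with $m = m_p = \lfloor n/p \rfloor$. Hence
\[ \ed(G) = \max_p s_p(m_p) + \sum_{p \leqslant n} \bigl( m_p - s_p(m_p) \bigr). \]
For $p \leqslant n^{1/3}$ we have $s_p(m_p) = O(p \log n)$. By Mertens' theorem the remaining primes contribute $O(n)$, and
\[ \ed(G) = n \log \log n + O(n). \]
The group $\Sym_n$ has the same Sylow subgroups as $G$, but $\ed(\Sym_n) \leqslant n$.
\end{example}

\begin{remark} \label{rem.heisenberg}
For odd $p$, the Heisenberg group of order $p^3$ has essential dimension $p$, while its abelian subgroups have rank at most $2$. Such a group can occur in Theorem~\ref{thm2} only within the factor $G_0$. For this reason the theorem does not cover all nilpotent groups.
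\end{remark}

\section{Proof of Theorem~\ref{thm4}}

(a) Write $P = P(|G|)$. In proving the first assertion we may assume that $k$ is algebraically closed.

Every $p$-subgroup $Q$ of $G$ has $\ed_k(Q) \leqslant n$, so it embeds in $\GL_n(k)$ by~\cite{km08}. In a suitable basis $Q$ is monomial. Its diagonal subgroup and its image in $\Sym_n$ can each be generated by $n$ elements. Consequently, every elementary abelian subquotient of $G$ has rank at most $2n$.

We use the following standard consequence of the classification. There is an absolute constant $c_0 \geqslant 1$ such that every finite simple group $S$ has an elementary abelian subgroup whose rank $t$ satisfies
\begin{equation} \label{e.simple}
|S| \leqslant P(|S|)^{c_0 t}.
\end{equation}
This is clear for cyclic and sporadic groups. For $\Alt_d$, use $\lfloor d/3 \rfloor$ disjoint $3$-cycles and Bertrand's postulate. A simple group of Lie type in characteristic $p$ has an elementary abelian $p$-subgroup of order at least $|S|^{1/c_0}$. When the Lie rank is bounded, one can be found in the center of a root subgroup. For the classical groups of large rank, take the center of the unipotent radical of a suitable maximal parabolic subgroup.

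\smallskip
Claim: Every non-abelian subgroup $H \subset G$ has a subgroup $H'$ such that
\[ [H:H'] \leqslant P^{(2c_0+1)n} \quad \text{and} \quad \delta_k(H') \leqslant \delta_k(H) - 1. \]

To prove the claim, let $Z = Z(H)$ and let $M/Z$ be a minimal normal subgroup of $H/Z$. Then $M/Z \simeq S^m$ for a simple group $S$, possibly cyclic. With $t$ as in~\eqref{e.simple} we have $mt \leqslant 2n$, so $|M/Z| \leqslant P^{2c_0 n}$.

Choose $g \in M$ whose image in $M/Z$ has prime order $p$, and let $H'$ be its centralizer in $H$. Every $H$-conjugate of $g$ lies in $M$ and has $p$th power $g^p \in Z$. Two conjugates in the same coset of $Z$ therefore differ by a $p$-torsion element of $Z$. There are at most $p^n$ such elements, since $\rk Z \leqslant n$. Thus $[H:H'] \leqslant P^{2c_0n} p^n$. On the other hand, $g$ lies in $Z(H')$ but not in $Z(H)$, so Theorem~\ref{thm1} gives $\delta_k(H) \geqslant \delta_k(H') + 1$. This proves the claim.

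\smallskip
Since $\delta_k(G) \leqslant n$ and $\delta_k$ is non-negative, at most $n$ applications of the claim lead from $G$ to an abelian subgroup $A$. Its index is at most $P^{cn^2}$, where $c = 2c_0 + 1$.

For the second assertion we return to the original field and argue as in~\cite{jordan}. We have $\rk A \leqslant n$. If $\zeta_e \in k$, then $A$ has a faithful representation over $k$ of dimension between $1$ and $n$. Inducing it gives a faithful representation of $G$ of dimension at most $n[G:A]$.

\smallskip
(b) Choose integers $1 = d_0, d_1, \dots, d_t = N$ such that each ratio $d_i/d_{i-1}$ is a prime. Put
\[ H_i = \ker \bigl( H \to (\ZZ/d_i\ZZ)^* \bigr), \qquad G_i = (\ZZ/N\ZZ) \rtimes H_i, \qquad k_i = k(\zeta_{d_i}). \]
Each $G_i$ is weakly tame. Indeed, a normal subgroup of order prime to $N$ centralizes $\ZZ/N\ZZ$, and $\ZZ/N\ZZ$ is its own centralizer in $G_i$.

An element of order $d_i$ in $\ZZ/N\ZZ$ lies in $Z(G_i, k_i)$. It lies in $Z(G_{i-1}, k_{i-1})$ only if $H_i = H_{i-1}$ and $k_i = k_{i-1}$. Let $s$ be the number of indices $i$ for which $(H_i, k_i) \neq (H_{i-1}, k_{i-1})$. Applying Theorem~\ref{thm1} at each step, we get
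\begin{equation} \label{e.steps}
\ed_k(G_0) \geqslant \rk Z(G_0, k) + s.
\end{equation}
Both $[H_{i-1}:H_i]$ and $[k_i:k_{i-1}]$ are at most $\varphi(d_i)/\varphi(d_{i-1}) \leqslant P(N)$, where $\varphi$ is Euler's function. Hence $|H|$ and $[k(\zeta_N):k]$ are both at most $P(N)^s$, and part (b) follows.
\qed

\begin{remark} \label{rem.prime}
For an odd prime $p$, every subgroup of $(\ZZ/p\ZZ) \rtimes (\ZZ/p\ZZ)^*$ is cyclic or has trivial center. Chains of subgroups therefore give only the trivial bound for this group. Over $\CC$ its essential dimension tends to infinity with $p$ by~\cite{jordan}, so our method does not replace the birational geometry used there. We do not know whether the same limit holds over an algebraically closed field of fixed positive characteristic.
\end{remark}

\begin{example}
Take $H = 1$ and $k = \QQ$ in~\eqref{e.steps}, with $d_1 = 2$ if $N$ is even. We see that $\ed_{\QQ}(\ZZ/N\ZZ)$ is at least the number of prime factors of $N$, counted with multiplicity.

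If $k$ is finite, choose primes $q_1, q_2, \dots$ different from $\Char(k)$ so that $\zeta_{q_i} \notin k(\zeta_{q_1}, \dots, \zeta_{q_{i-1}})$ for every $i$. Then $\ed_k(\ZZ/q_1 \cdots q_r \ZZ) \geqslant r$.
\end{example}

\begin{example}
Let $k$ be algebraically closed, of any characteristic. Choose distinct primes $p_1, q_1, \dots, p_r, q_r$, all different from $\Char(k)$, with $q_i \equiv 1 \pmod{p_i}$. Let
\[ G = \prod_{i=1}^r \, (\ZZ/q_i\ZZ) \rtimes (\ZZ/p_i\ZZ), \]
where each factor is non-abelian. The order of $G$ is squarefree, so the right side of~\eqref{e.sylow} equals $1$. Taking $d_i = q_1 \cdots q_i$ in~\eqref{e.steps} gives $\ed_k(G) \geqslant r$. Thus in no characteristic is the essential dimension of a finite group bounded by a function of the largest essential dimension of its Sylow subgroups.
\end{example}

\end{document}
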